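# A CEO converse for the Gaussian broadcast channel with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sum capacity of the $K$-receiver Gaussian broadcast channel with independent noises and perfect feedback to within an absolute constant. The gap is one bit for equal noise variances, and an explicit formula is accurate to 1.73 bits in general. The gap between the previously known bounds grew like $\frac12\log K$. In particular, feedback at most quadruples the sum capacity, however many receivers there are. The converse adapts Oohama's method for distributed source coding.

We also show that the LQG code, the best linear-feedback code, is strictly suboptimal for every $K\ge2$ and every power. This answers a question of Ardestanizadeh, Minero and Franceschetti. For two receivers we find two arcs of the boundary of the capacity region exactly.

## 1. The problem and what was known

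Receiver $i\in\{1,\dots,K\}$ observes
$$Y_{i,t}=X_t+Z_{i,t},\qquad Z_{i,t}\sim\mathcal N(0,\sigma_i^2),$$
where the noises are independent over $i$ and $t$. It must decode a message $M_i$ of rate $R_i$. The messages are uniform, mutually independent, and independent of the noise. The input $X_t$ is a function of $M=(M_1,\dots,M_K)$ and all earlier outputs, with $\frac1n\sum_t\mathbb EX_t^2\le P$.

The capacity region $\mathcal C(P)$ is the closure of the set of rate vectors achievable with vanishing error probability, and $C$ is the sum capacity. Logarithms are natural. Write
$$g_i=\sigma_i^{-2},\qquad g_{\max}=\max_i g_i,\qquad R=\sum_iR_i .$$
Without feedback the sum capacity is $C_0=\frac12\log(1+g_{\max}P)$. Ozarow and Leung [2] showed in 1984 that feedback helps. The feedback capacity has been open since then.

**Known codes.** The scheme of [2] was extended and improved by Kramer [3], Elia [4], and Ardestanizadeh, Minero and Franceschetti [5]. When all $\sigma_i=1$, the best known sum rate is that of the LQG code of [5]. This rate, $C_{\rm lin}$, can be written as the positive root $R$ of
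$$(e^R-e^{-R})^2=PK\,(1-e^{-2R/K}).\tag{1}$$
Belhadj Amor, Steinberg and Wigger [6] proved that no linear-feedback code does better. Both [5] and [6] leave open whether $C=C_{\rm lin}$. The nonlinear schemes of [7, 8, 9] are not known to exceed $C_{\rm lin}$.

**Known converses.** To my knowledge, the best previous outer bounds come from the argument of [2] (see [3] for $K$ receivers). One gives some receivers the outputs of others. The channel becomes physically degraded, and feedback is then useless [10]. For $K=2$ and $\sigma_0^2=1/(g_1+g_2)$, this gives
$$P\ge\sigma_0^2\,(e^{2(R_1+R_2)}-1)+(\sigma_1^2-\sigma_0^2)(e^{2R_1}-1),\tag{2}$$
and the same bound with the indices exchanged. For $K$ receivers with unit noise it gives
$$P\ge\sum_{k=1}^{K-1}\frac{e^{2kR/K}-1}{k(k+1)}+\frac{e^{2R}-1}{K}.$$

Since $e^{2kR/K}-1\le\frac kK(e^{2R}-1)$, this last bound permits $R=\frac12\log\bigl(1+\frac{KP}{1+\log K}\bigr)$. On the other hand, $C_{\rm lin}$ is bounded in $K$, because the right side of (1) is at most $2PR$. So these results do not decide whether $C$ stays bounded as $K\to\infty$.

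The asymptotics as $P\to\infty$ with $K$ fixed are known for equal noises [5] and for two receivers [11].

## 2. Results

For a rate vector put
$$T=\sum_i g_i\,(1-e^{-2R_i}).$$

**Theorem 1 (converse).** Every rate vector in $\mathcal C(P)$ satisfies, for every $\eta>0$,
$$\sum_i\Bigl[R_i-\tfrac12\log\bigl(1+\eta g_i(1-e^{-2R_i})\bigr)\Bigr]_+\le\tfrac12\log(1+P/\eta).\tag{3}$$
Consequently
$$R\le\tfrac12\log(1+PT)+\tfrac12,\tag{4}$$
$$C\le\log(1+2g_{\max}P)\le4C_0.\tag{5}$$

Define $\ell(x)=\dfrac{x^2}{2(1+x^2)}$.

**Theorem 2 (one bit, and suboptimality of linear feedback).** Let all $\sigma_i=1$. For every $K\ge2$ and $P>0$,
$$C_{\rm lin}+\ell(\beta)\le C\le C_{\rm lin}+\log2,\qquad \beta=\frac{(1-e^{-2C_{\rm lin}})\,e^{C_{\rm lin}/K}}{K(1+P)}>0 .$$

For $K=2$ and $P=1$, this raises the best known sum rate from $0.393$ to $0.406$ nats. The upper bound from (2) is $0.446$.

**Theorem 3 (the whole region, equal noises).** Let all $\sigma_i=1$. The least power $P^*$ at which a given rate vector lies in the capacity region satisfies
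$$\frac16\cdot\frac{e^{2R}-1}{\max(1,T)}\le P^*\le3\cdot\frac{e^{2R}-1}{\max(1,T)} .$$

**Theorem 4 (sum capacity, arbitrary noises).** Let $m=\max(1,2C_0)$ and
$$G=\max\Bigl\{\sum_i g_iy_i:\ 0\le y_i\le1,\ \sum_iy_i\le m\Bigr\}.$$
Then
$$\tfrac12\log(1+PG/2)\le C\le\tfrac12\log(1+4PG)+\tfrac12 .$$
In particular, $C$ is within $1.73$ bits of $\frac12\log(1+PG)$.

For integer $m\le K$, $G$ is the sum of the $m$ largest gains. So, up to a constant, feedback is worth full cooperation among the best $\log(1+g_{\max}P)$ receivers.

**Theorem 5 (exact boundary arcs).** Let $K=2$. Suppose $R_1,R_2>0$ satisfy (2) with equality, and
$$R_2<\ell\left(\frac{\sigma_1^2(e^{R_1}-e^{-R_1})}{P+\sigma_2^2}\right).\tag{6}$$
Then $(R_1,R_2)$ lies on the boundary of $\mathcal C(P)$.

As $R_2\to0$ along the curve (2), the right side of (6) has a positive limit. By symmetry, for all $P,\sigma_1,\sigma_2$, the Ozarow–Leung outer bound is therefore tight on an arc of positive length at each end of the boundary.

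I do not determine the exact sum capacity, nor an analogue of Theorem 3 for unequal noises.

### The method

In Oohama's setting [1, Section V-A], agents observe a hidden Gaussian source through independent noises and send descriptions $W_i$. His key idea is to charge each agent for the information $r_i=\frac1nI(Y_i^n;W_i\mid X^n)$ that it spends on its own noise. These charges add, and an agent charged $r_i$ supplies precision at most $g_i(1-e^{-2r_i})$. For a scalar source of variance $P$, which is the CEO problem [12],
$$\tfrac1nI(X^n;W_1,\dots,W_K)\le\tfrac12\log\Bigl(1+P\sum_ig_i(1-e^{-2r_i})\Bigr).$$

Inequality (4) is the analogue in which the channel input is the hidden source and the decoders are the agents. Oohama's proof does not apply directly, because with feedback the outputs are not conditionally independent given $X^n$. We instead charge receiver $i$ for what an auxiliary noisy copy of the input reveals about its message and its noise. These charges still add.

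The entropy power step is replaced by a quantile coupling of the kind used by Talagrand [13], Rioul [14], and Bai, Wu and Özgür [15]. For auxiliary receivers in other converses, see [16].

## 3. Proof of Theorem 1

For $a>0$, $0\le\rho<1$ and $b\ge0$, define
$$\psi_{a,\rho}(b)=b+\frac12\log\frac{1+a-2\rho\sqrt a\,e^{-b}}{1-\rho^2}.$$
The numerator is positive, concave and nondecreasing in $b$. Hence $\psi_{a,\rho}$ is concave, and $\psi_{a,\rho}(b)-b$ is nondecreasing.

**Lemma 6.** Let $Z\sim\mathcal N(0,\sigma^2)$, and let $U$ be a random vector with $I(Z;U)=b<\infty$. Let $X$, $W$ and $A$ be functions of $U$, with $X$ real and $W$ finite-valued. Let $N\sim\mathcal N(0,\eta)$ be independent of $U$, and put $a=\eta/\sigma^2$. Then for every $\rho\in[0,1)$,
$$H(W\mid A,X+N)-H(W\mid A,X+Z)\le\psi_{a,\rho}(b).$$

*Proof.* Since $b<\infty$, the variable $Z$ has a conditional density $f_U$ given $U$. Let $Q_U$ be its distribution function. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Then
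$$\xi=\Phi^{-1}(Q_U(Z))$$
is standard normal and independent of $U$.

For each $z$, the events $\{Z>z\}$ and $\{\xi>\Phi^{-1}(Q_U(z))\}$ agree almost surely. Write $Z=\int(1_{\{Z>z\}}-1_{\{z<0\}})\,dz$. By Fubini's theorem,
$$\mathbb E[Z\xi\mid U]=\int\varphi\bigl(\Phi^{-1}(Q_U(z))\bigr)\,dz\ \ge\ \mathbb E\left[\frac{\varphi(\xi)}{f_U(Z)}\,\Big|\,U\right].$$
Jensen's inequality now gives
$$\mathbb E[Z\xi]\ge e^{h(Z|U)-h(\xi)}=\sigma e^{-b}.\tag{7}$$

The quantity $H(W\mid A,X+N)$ depends only on the law of $(U,N)$. We may therefore take
$$N=\sqrt\eta\,\bigl(\rho\,\xi+\sqrt{1-\rho^2}\,\xi'\bigr),$$
where $\xi'$ is standard normal and independent of $(U,Z)$.

Put $D=Z-N$. By (7),
$$\mathbb ED^2\le\sigma^2\bigl(1+a-2\rho\sqrt a\,e^{-b}\bigr).$$
Also $I(Z;U,N)=b+h(N\mid U)-h(N\mid U,Z)=b-\frac12\log(1-\rho^2)$. Therefore
$$h(D\mid U,N)=h(Z\mid U,N)=\tfrac12\log\bigl(2\pi e\sigma^2(1-\rho^2)\bigr)-b .$$
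Since $h(D)\le\frac12\log(2\pi e\,\mathbb ED^2)$, we obtain $I(D;U,N)\le\psi_{a,\rho}(b)$.

Finally, $X+Z=(X+N)+D$, and $(W,A,X+N)$ is a function of $(U,N)$. Hence
$$H(W\mid A,X+N)-H(W\mid A,X+Z)\le I(W;D\mid A,X+N)\le I(D;U,N).\qquad\blacksquare$$

Now fix a code of length $n$. Define
$$V_t=X_t+N_t,$$
where the $N_t$ are i.i.d. $\mathcal N(0,\eta)$ and independent of the messages and channel noises. The encoder does not see $V_t$. Write $\mathbf Z_t=(Z_{1,t},\dots,Z_{K,t})$, and set
$$U_t=(M,\mathbf Z^{t-1},V_{t+1}^n),\qquad b_{i,t}=I(Z_{i,t};U_t).$$
The charge to receiver $i$ is
$$c_i=\frac1n\Bigl(I(M_i;V^n)+\sum_{t=1}^nb_{i,t}\Bigr).$$

**Step 1: the charges add.** The components of $\mathbf Z_t$ are independent, and $\mathbf Z_t$ is independent of $(M,\mathbf Z^{t-1})$. Thus
$$\sum_ib_{i,t}\le I(\mathbf Z_t;U_t)=I(\mathbf Z_t;V_{t+1}^n\mid M,\mathbf Z^{t-1})\le I(\mathbf Z_t;V^n\mid M,\mathbf Z^{t-1}).$$
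Independence of the messages gives $\sum_iI(M_i;V^n)\le I(M;V^n)$. Since $X^n$ is a function of $(M,\mathbf Z^n)$, the chain rule yields
$$\sum_ic_i\le\tfrac1nI(M,\mathbf Z^n;V^n)=\tfrac1n\bigl(h(V^n)-h(N^n)\bigr)\le\tfrac12\log(1+P/\eta).\tag{8}$$
In particular, every $b_{i,t}$ is finite.

**Step 2: replace $V^n$ by $Y_i^n$ one symbol at a time.** Fix $i$ and $\rho$, and put $a=\eta g_i$. The variables $X_t$, $M_i$ and $A_t=(Y_i^{t-1},V_{t+1}^n)$ are functions of $U_t$. Moreover, $U_t$ is a function of $(M,\mathbf Z^n,N_{t+1}^n)$, so it is independent of $N_t$. Lemma 6 gives
$$H(M_i\mid Y_i^{t-1},V_t^n)-H(M_i\mid Y_i^{t},V_{t+1}^n)\le\psi_{a,\rho}(b_{i,t}).$$

Summed over $t$, the left side telescopes to $I(M_i;Y_i^n)-I(M_i;V^n)$. Put $r=\frac1nI(M_i;Y_i^n)$. The two properties of $\psi_{a,\rho}$ noted above give
$$r\le\tfrac1nI(M_i;V^n)+\psi_{a,\rho}\Bigl(\tfrac1n\sum_tb_{i,t}\Bigr)\le\psi_{a,\rho}(c_i).\tag{9}$$

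**Step 3: choose $\rho$.** Put
$$\lambda=1+a(1-e^{-2r}),\qquad c^*=r-\tfrac12\log\lambda .$$
We claim that $c_i\ge[c^*]_+$. Since $c_i\ge0$, we may assume $c^*>0$. This means $e^{2r}-1>a(1-e^{-2r})$, so $ae^{-2r}<1\le\lambda$.

We may thus take $\rho=\sqrt{ae^{-2r}/\lambda}<1$. Then $\rho\sqrt a\,e^{-c^*}=ae^{-2r}$, and
$$1+a-2\rho\sqrt a\,e^{-c^*}=\lambda-ae^{-2r}=\lambda(1-\rho^2).$$
Hence $\psi_{a,\rho}(c^*)=r$. Since $\psi_{a,\rho}$ is strictly increasing, (9) gives $c_i\ge c^*$.

**Conclusion.** Together with (8), the claim proves (3) with $\frac1nI(M_i;Y_i^n)$ in place of $R_i$. Fano's inequality and continuity give (3).

Dropping the positive parts and using $\log(1+x)\le x$ on the left, we get
$$2R\le\eta T+\log(1+P/\eta)\qquad\text{for all }\eta>0.\tag{10}$$
If $T>0$, the choice $\eta=1/T$ gives (4). If $T=0$, then $R=0$. Since $T\le2g_{\max}R$, the choice $\eta=1/(2g_{\max})$ gives the first inequality in (5). The second follows from $1+2x\le(1+x)^2$. $\blacksquare$

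## 4. Two coding tools

Pair consecutive real channel uses and divide by $\sqrt2$. This gives a complex channel with power constraint $P$ and circular Gaussian noises of variances $\sigma_i^2$. Rates are still counted per real use, so a message of rate $R$ sent in $n$ complex uses takes $e^{2nR}$ values. A vanishing excess of power can be removed by adding idle channel uses.

### 4.1 Linear codes

We use Schalkwijk–Kailath codes [17] in a transfer-function form, in the spirit of [4, 5]. Index time from $0$, and identify a sequence with its power series, as in $X(z)=\sum_tX_tz^t$.

Let $F_1,\dots,F_K$ be rational functions with no poles in the closed unit disc and with $F_j(0)=0$. Write $\|F_j\|^2$ for the sum of the squared moduli of the Taylor coefficients.

Fix distinct nonzero points $\alpha_1,\dots,\alpha_L$ in the open unit disc. The $l$-th *message point* $\mu_l$ is chosen from a square grid of spacing $n|\alpha_l|^n$ in the unit square. It carries rate $\log(1/|\alpha_l|)-o(1)$. Let $B$ be the polynomial of degree less than $L$ with $B(\alpha_l)=\mu_l$. Its coefficients are bounded uniformly in $n$ and in the messages.

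The transmitter sends the first $n$ coefficients of
$$X(z)=B(z)+\sum_jF_j(z)Z_j(z).\tag{11}$$
This is causal, because feedback reveals the past noises and $F_j(0)=0$. The power is at most $\sum_j\sigma_j^2\|F_j\|^2+O(1/n)$.

For the analysis, continue (11) beyond time $n$ with fictitious noise. The moments $\mathbb E|Y_{i,t}|^2$ are uniformly bounded. So the truncated series $\widehat Y_i(z)=\sum_{t<n}Y_{i,t}z^t$, which receiver $i$ knows, satisfies
$$\mathbb E\bigl|\widehat Y_i(\alpha_l)-Y_i(\alpha_l)\bigr|=O(|\alpha_l|^n).\tag{12}$$
By Markov's inequality, an estimate of $\mu_l$ with error of this order identifies $\mu_l$ with probability $1-O(1/n)$.

**An explicit family.** Given $R>0$ and $L$, put
$$\theta=e^{-R/L},\qquad\kappa=1-e^{-2R},\qquad\omega=e^{2\pi\sqrt{-1}/L},\qquad\alpha_l=\theta\omega^l .$$
Partition $\{1,\dots,L\}$ into sets $S_1,\dots,S_K$, and define
$$F_j(z)=-\frac{\kappa}{1-\theta^Lz^L}\sum_{k=1}^Ls_{j,k}\,(z/\theta)^k,\qquad s_{j,k}=\frac1L\sum_{l\in S_j}\omega^{-lk}.\tag{13}$$

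By Fourier inversion, $F_j(\alpha_l)=-1$ if $l\in S_j$, and $F_j(\alpha_l)=0$ otherwise. Hence $Y_i(\alpha_l)=\mu_l$ for $l\in S_i$. By (12), receiver $i$ obtains rate $R|S_i|/L$. Expanding the geometric series in (13) gives
$$\|F_j\|^2=\kappa\sum_{k=1}^L\theta^{-2k}|s_{j,k}|^2 .\tag{14}$$

**Lemma 7.** Let $R>0$ and let $p$ be a probability vector. Then $(p_1R,\dots,p_KR)\in\mathcal C(P)$ whenever
$$P\ge(e^{2R}-1)\sum_j\sigma_j^2\Bigl(p_j^2+\frac{p_j}{\max(1,2R)}\Bigr).$$

*Proof.* Assign the indices $l$ independently, putting each into $S_j$ with probability $p_j$. Then
$$\mathbb E|s_{j,k}|^2=p_j^2\,1_{\{k=L\}}+p_j(1-p_j)/L .$$
As $L\to\infty$, we have $\frac1L\sum_k\theta^{-2k}\to(e^{2R}-1)/(2R)$. So (14) gives
$$\mathbb E\|F_j\|^2\to(e^{2R}-1)\Bigl(p_j^2+p_j(1-p_j)\frac{\kappa}{2R}\Bigr).$$
Here $\kappa/(2R)\le1/\max(1,2R)$.

With probability tending to one, $\bigl||S_j|/L-p_j\bigr|\le L^{-1/4}$ for all $j$. Since power is nonnegative, some partition in this event has power at most $P+o(1)$. Let $L\to\infty$. $\blacksquare$

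### 4.2 An extra message at no cost in power

Consider any code of the form (11). Let $X^\circ$ and $Y_i^\circ=X^\circ+Z_i$ be the stationary processes obtained by deleting $B$ and extending the noise to negative times. Put
$$\nu_i=\mathbb E|Y^\circ_{i,t}|^2=\sigma_i^2+\sum_j\sigma_j^2\|F_j\|^2,$$
$$\gamma_i=\mathbb E\bigl[Y^\circ_{i,t+1}\overline{Y^\circ_{i,t}}\bigr]=\mathbb E\bigl[X^\circ_{t+1}\overline{X^\circ_t}\bigr]+\sigma_i^2F_i'(0).\tag{15}$$

If $\gamma_i\ne0$, receiver $i$ can detect a modulation of the code. For each value $w$ of an extra index of rate $R'$, draw $\epsilon_0(w),\dots,\epsilon_{n-1}(w)$ independently and uniformly from the unit circle. To send $w$, compute $\widetilde X$ from (11) using the rotated noises
$$\widetilde Z_{j,t}=\overline{\epsilon_t(w)}\,Z_{j,t},$$
and transmit $\epsilon_t(w)\widetilde X_t$.

For every $w$ and every choice of phases, $\widetilde Z$ has the same law as $Z$. So the power is unchanged. A receiver that knows $w$ can form
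$$\widetilde Y_{i,t}=\overline{\epsilon_t(w)}\,Y_{i,t}=\widetilde X_t+\widetilde Z_{i,t},$$
which is the output of the unmodulated code.

**Lemma 8.** If $0\le R'<\ell(|\gamma_i|/\nu_i)$, then receiver $i$ can decode $w$. The error probability, averaged over the phases, tends to zero uniformly in $w$ and in the message points.

*Proof.* Drop the index $i$, and put $d_t=\widetilde Y_{t+1}\overline{\widetilde Y_t}$ for $0\le t\le n-2$. The difference between $\widetilde Y_t$ and its stationary version decays geometrically in $L^4$, uniformly in the message points. The stationary version is an ergodic circular Gaussian process. Hence, in probability,
$$\frac1n\sum_td_t\to\gamma,\qquad\frac1n\sum_t|d_t|^2\to\nu^2+|\gamma|^2 .$$

For each candidate $w'$, form $d_t(w')$ in the same way from the sequence $\overline{\epsilon_t(w')}\,Y_t$, and compute
$$S(w')=\operatorname{Re}\Bigl(\frac{\overline\gamma}{|\gamma|}\sum_td_t(w')\Bigr).$$
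Fix a small $\delta>0$. The decoder outputs the unique $w'$ with $S(w')\ge n(|\gamma|-\delta)$. The true index passes this test with probability tending to one.

Let $w'\ne w$. Conditionally on $Y$, the statistic $S(w')$ is distributed as $\sum_t|d_t|\cos\phi_t$ with independent uniform angles $\phi_t$. Since $\mathbb Ee^{s\cos\phi}\le e^{s^2/4}$, Chernoff's bound gives
$$\Pr\bigl(S(w')\ge n(|\gamma|-\delta)\mid Y\bigr)\le\exp\Bigl(-\frac{n^2(|\gamma|-\delta)^2}{\sum_t|d_t|^2}\Bigr).$$

Apply the union bound over the $e^{2nR'}$ candidates on the event $\sum_t|d_t|^2\le n(\nu^2+|\gamma|^2+\delta)$. The result tends to zero for small $\delta$, because $2R'<|\gamma|^2/(\nu^2+|\gamma|^2)$. $\blacksquare$

The power does not depend on the phases. So in each application we may fix a deterministic choice of phases whose total error probability is at most the average.

## 5. Proofs of Theorems 2–5

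### Theorem 2, lower bound

Use (13) with $R=C_{\rm lin}$, $L=K$ and $S_j=\{j\}$. By (14) and (1), the power is
$$\frac\kappa K\sum_{k=1}^K\theta^{-2k}=\frac{(e^R-e^{-R})^2}{K(1-e^{-2R/K})}=P .$$
So this code achieves $C_{\rm lin}$.

Here $F_j(z)=F_K(\omega^{-j}z)$. Let $f_k$ be the Taylor coefficients of $F_K$. Since $K\ge2$,
$$\mathbb E\bigl[X^\circ_{t+1}\overline{X^\circ_t}\bigr]=\Bigl(\sum_{j=1}^K\omega^{-j}\Bigr)\sum_kf_{k+1}\overline{f_k}=0 .$$
By (15), every receiver has $|\gamma_i|=|F_i'(0)|=\kappa/(K\theta)$ and $\nu_i=1+P$. Thus $|\gamma_i|/\nu_i=\beta$.

Let $w$ be an additional message for receiver 1, of any rate below $\ell(\beta)$. Every receiver decodes $w$ by Lemma 8, removes the phases, and decodes its own message point. Hence $C\ge C_{\rm lin}+\ell(\beta)$. $\blacksquare$

### Theorem 2, upper bound

Put $v=2C_{\rm lin}$ and $q=1-e^{-v}$. Equation (1) reads $PK(1-e^{-v/K})=e^vq^2$.

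Suppose $C>C_{\rm lin}+\log2$. Then some achievable rate vector has $2R=u$, where $u=v+\log4$. By concavity, used twice,
$$T\le K(1-e^{-u/K})\le\frac uv\,K(1-e^{-v/K}).$$
So (4) gives $e^{u-1}\le1+\frac uve^vq^2$. Dividing by $e^v$ and rearranging,
$$0.47<\frac4e-1\le f:=\frac{q^2\log4}{v}-q(1-q).$$
We show that $f<0.47$ for every $v>0$.

If $q\le\frac34$, use $v=-\log(1-q)\ge2q/(2-q)$. This gives
$$f\le(2\log2-1)\,q+(1-\log2)\,q^2<0.463 .$$

If $q\ge\frac34$, then $v\ge\log 4$, so $e^v-1\ge2v$ and $q^2/v$ is decreasing. The function $q(1-q)$ is also decreasing there. On the three intervals $[\frac34,\frac78]$, $[\frac78,\frac{15}{16}]$ and $[\frac{15}{16},1)$ for $q$, the value $f$ is therefore at most
$$\frac9{16}-\frac7{64},\qquad\frac{49}{96}-\frac{15}{256},\qquad\frac{225}{512},$$
respectively. All three are below $0.46$. This is a contradiction. $\blacksquare$

### Theorem 3

Put $u=2R$ and $\Gamma=\max(1,T)$, and assume $u>0$. Since all $g_i=1$, we have $T\le u$, and hence $T\le\Gamma\min(1,u)$.

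*Lower bound.* Inequality (10) with $\eta=1/(2\Gamma)$ gives
$$2\Gamma P\ge e^{u-\min(1,u)/2}-1\ge\frac{e^u-1}{1+\sqrt e}.$$
For $u\le1$, the last step follows from $e^u-1=(e^{u/2}-1)(e^{u/2}+1)$. For $u\ge1$, it follows because $(e^{u-1/2}-1)/(e^u-1)$ is increasing. Finally, $2(1+\sqrt e)<6$.

*Upper bound.* If $T\le1$, power $e^u-1$ suffices without feedback. So let $T>1$.

Send the partial rates $\frac12(1-e^{-2R_i})\le R_i$ with the linear codes of Lemma 7. Their sum is $T/2$, and their proportions satisfy $p_i\le1/T$. So power $P_1=2(e^T-1)/T$ suffices.

Encode all the remaining information, of rate $(u-T)/2$, in one codeword from a Gaussian codebook of power $(e^{u-T}-1)(1+P_1)$, and add it to the input. The signal (11) is independent of this codeword.

We use Lapidoth's theorem [18]: a Gaussian codebook of power $P'$ with nearest-neighbour decoding achieves rate $\frac12\log(1+P'/\nu)$ against any independent additive noise whose empirical power converges to $\nu$. Thus every receiver can decode the codeword, subtract it, and decode its linear code.

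The total power is $e^{u-T}P_1+(e^{u-T}-1)$. The first term is at most $2(e^u-1)/T$. The second is at most $e^{-T}(e^u-1)\le(e^u-1)/T$. $\blacksquare$

### Theorem 4

*Upper bound.* For an achievable vector put $y_i=1-e^{-2R_i}$. By (5),
$$\sum_iy_i\le2R\le8C_0\le4m .$$
So $y/4$ is feasible in the definition of $G$, which gives $T\le4G$. Now apply (4).

*Lower bound.* Put $R=\frac12\log(1+PG/2)$. If $R\le C_0$, there is nothing to prove. Otherwise $\max(1,2R)\ge m$. Let $y$ attain $G$, and put $p_i=g_iy_i/G$. Then
$$\sum_i\sigma_i^2\Bigl(p_i^2+\frac{p_i}m\Bigr)=\frac{\sum_ig_iy_i^2}{G^2}+\frac{\sum_iy_i}{mG}\le\frac2G .$$
By Lemma 7, the sum rate $R$ is achievable with power $2(e^{2R}-1)/G=P$. $\blacksquare$

### Theorem 5

Since (2) is an outer bound, it suffices to prove achievability. We first build a linear code in which message 2 is decodable from the two outputs together. Receiver 2 then needs only one complex number from receiver 1, and Lemma 8 delivers that number at no cost in power.

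*The linear code.* Put $\lambda_i=g_i\sigma_0^2$, so that $\lambda_1+\lambda_2=1$. Define
$$Z_0=\lambda_1Z_1+\lambda_2Z_2,\qquad\Delta=Z_1-Z_0=\lambda_2(Y_1-Y_2).$$
These are independent white processes, of variances $\sigma_0^2$ and $\sigma_1^2-\sigma_0^2$. Let
$$\alpha_1=e^{-R_1},\qquad\alpha_2=-e^{-R_2},\qquad\Theta_l(z)=\frac{1-z/\alpha_l}{1-\alpha_lz}.$$
Then $\Theta_l(0)=1$, $\Theta_l(\alpha_l)=0$, and $|\Theta_l|=e^{R_l}$ on the unit circle. Use the code
$$X=B+(\Theta_1\Theta_2-1)Z_0+(\Theta_1-1)\Delta .$$
It has the form (11), and its power is the right side of (2), namely $P$.

We have $Y_1=B+\Theta_1\Theta_2Z_0+\Theta_1\Delta$. Evaluating at $\alpha_1$ and $\alpha_2$ gives
$$\mu_1=Y_1(\alpha_1),\qquad\mu_2=(1-\tau)\,Y_1(\alpha_2)+\tau\,Y_2(\alpha_2),\tag{16}$$
where $\tau=\lambda_2\Theta_1(\alpha_2)$.

*The correlation at receiver 2.* The process $Y_1^\circ$ is white, so $\gamma_1=0$. The filters of the code are
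$$F_1=\lambda_1(\Theta_1\Theta_2-1)+\lambda_2(\Theta_1-1),\qquad F_2=\lambda_2(\Theta_1\Theta_2-1)-\lambda_2(\Theta_1-1).$$
Note that $\sigma_1^2\lambda_1=\sigma_2^2\lambda_2$ and $(\sigma_1^2+\sigma_2^2)\lambda_2=\sigma_1^2$. So (15) gives
$$\gamma_2=\sigma_2^2F_2'(0)-\sigma_1^2F_1'(0)=-\sigma_1^2\Theta_1'(0)=\sigma_1^2(e^{R_1}-e^{-R_1}).$$
Also $\nu_2=P+\sigma_2^2$. Thus (6) says exactly that $R_2<\ell(|\gamma_2|/\nu_2)$.

*The block scheme.* Run the modulated code in $J$ consecutive blocks, with independent phase codebooks and fresh message points. The first block uses a fixed index $w$.

After each block, compute $\widehat Y_1(\alpha_2)$ from receiver 1's demodulated output. Round it to a grid of spacing $|\alpha_2|^n$ in the disc of radius $n$. If it falls outside the disc, which has probability $O(1/n)$, use a default value. The result takes $O(n^2e^{2nR_2})$ values. Use it as the index $w$ of the next block. It is independent of that block's phases, noises and message points.

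By induction, the transmitter and receiver 1 know every index exactly. Receiver 1 therefore decodes $\mu_1$ in every block, by (12) and (16).

Receiver 2 decodes every index by Lemma 8. For each block except the last, it then knows $\widehat Y_2(\alpha_2)$, and it knows $\widehat Y_1(\alpha_2)$ to within $O(|\alpha_2|^n)$. By (12) and (16), it decodes $\mu_2$.

Letting $n\to\infty$ achieves $(R_1,(1-1/J)R_2)$. Now let $J\to\infty$. $\blacksquare$
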